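\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\newcommand{\ko}{\mathcal K_o^n}
\newcommand{\ke}{\mathcal K_e^n}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\hn}{\mathcal H^{n-1}}

\newtheorem*{problem}{Problem}
\newtheorem*{restated}{Theorem \ref{main theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title[The $L_p$ Aleksandrov problem via a fixed point]{A fixed point solution to the even discrete $L_p$ Aleksandrov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $-1<p<0$, Zhao characterized the $L_p$ Aleksandrov integral curvatures of origin-symmetric polytopes by a variational argument. We give a short proof of his theorem that uses only a bound for the area of a spherical band and Brouwer's fixed point theorem.
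\end{abstract}

\maketitle

\section{Introduction}

The Aleksandrov integral curvature $J(K,\cdot)$ of a convex body $K$ assigns to a set of radial directions the spherical area of the outer normals at the corresponding boundary points. The classical Aleksandrov problem asks which measures arise in this way. Aleksandrov \cite{Al} answered the question by means of his mapping lemma, and proofs based on optimal transport were later found by Oliker \cite{Ol} and Bertrand \cite{Be}.

The $L_p$ Brunn-Minkowski theory, developed by Lutwak \cite{Lu}, places classical geometric measures in one-parameter families. For integral curvature, the family was found by Huang, Lutwak, Yang \& Zhang (Huang-LYZ) \cite{HLYZ2}, building on their work \cite{HLYZ}. The $L_p$ Aleksandrov integral curvature of a convex body $K$ with the origin in its interior is given by
\[
dJ_p(K,\cdot)=\rho_K^p\,dJ(K,\cdot),
\]
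where $\rho_K$ is the radial function. They asked for a description of these measures.

\begin{problem}[The $L_p$ Aleksandrov problem]
Fix $p\in\mathbb R$. Which finite Borel measures on $\sn$ are equal to $J_p(K,\cdot)$ for some convex body $K$ with the origin in its interior?
\end{problem}

Huang-LYZ settled the case $p>0$. For negative $p$ they obtained a sufficient condition.

\begin{theorem}[\cite{HLYZ2}]
If $p<0$, then every non-zero even finite Borel measure that gives zero mass to each great subsphere is the $L_p$ Aleksandrov integral curvature of a convex body.
\end{theorem}

The curvature of a polytope is discrete, meaning that it has finite support, so it never satisfies this condition. Polytopes were treated by Zhao, and the aim of this note is to give a simpler proof of his result.

\begin{theorem}[\cite{Zhao}]
\label{main theorem}
Let $-1<p<0$, and let $\mu$ be a non-zero, even, discrete, finite Borel measure on $\sn$. Then $\mu=J_p(K,\cdot)$ for some origin-symmetric polytope $K\in\ke$ if and only if no great subsphere contains the support of $\mu$.
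\end{theorem}

Mui \cite{Mui} subsequently extended the theorem to all even measures. The proofs in \cite{HLYZ2,Zhao,Mui} are variational. They maximize a functional involving the entropy $-\int_{\sn}\log h_K(v)\,dv$, show that the maximizer is not lower dimensional, and apply a variational formula. The middle step is the hard one. In \cite{Zhao} it is done by perturbing a degenerate maximizer, splitting the sphere into three regions, and differentiating the resulting estimates.

The proof below has none of these three steps. It rests on one observation. In an origin-symmetric polytope of diameter about $1$, the normals at a vertex of length $t$ lie in a spherical band of width $O(t)$, so the $L_p$ curvature of that vertex is $O(t^{1+p})$. For $p>-1$, the vertex curvatures therefore extend continuously to a closed simplex of possibly degenerate polytopes, and each of them vanishes on the corresponding facet. Brouwer's theorem then yields the solution.

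The comparison of $t$ with $t^{-p}$ is also what makes the perturbation in \cite{Zhao} succeed. The topological step is standard. It is a form of the Knaster-Kuratowski-Mazurkiewicz principle \cite{KKM} that a continuous face-preserving self-map of a simplex is onto, and we carry it out with a map modelled on that of Nash \cite{Nash}. For a use of this principle to prescribe the measures of the cells of a convex partition, see Blagojevi\'c \& Sadovek \cite[Section 6]{BS}. Topological methods for discrete curvature problems go back to Aleksandrov. They were recently applied to other measures by Shan \cite{Shan}, who treats the $L_p$ Minkowski problem for $p<0$ using homology and a simplex of parameters, and by Monahan \cite{Mo}, who treats the dual Minkowski problem using degree theory.

\section{Preliminaries}

We first fix notation and then recall the curvature measures. Throughout, $n\geq2$.

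\subsection{Convex bodies and spherical bands}
Our general reference is Schneider \cite{Sch}. We write $\ko$ for the set of compact convex subsets of $\rn$ with the origin in the interior, and $\ke$ for its origin-symmetric members. The support function of a compact convex set $K$ is $h_K(v)=\max_{x\in K}x\cdot v$. The radial function of $K\in\ko$ is $\rho_K(u)=\max\{t:tu\in K\}$.

Let $\omega_k$ be the volume of the unit ball in $\mathbb R^k$. For $u\in\sn$ and $t\geq0$,
\begin{equation}
\label{eq band}
\hn(\{v\in\sn:|u\cdot v|\leq t\})\leq 2n\omega_{n-1}t.
\end{equation}
Indeed, the cone joining the origin to this band has volume $1/n$ times the left side, and it lies in a cylinder of radius $1$ and height $2t$.

\subsection{$L_p$ Aleksandrov integral curvature}
The radial Gauss image of a Borel set $\omega\subset\sn$ under $K\in\ko$ is
\[
\bm\alpha_K(\omega)=\{v\in\sn:\rho_K(u)u\cdot v=h_K(v)\text{ for some }u\in\omega\}.
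\]
The integral curvature $J(K,\omega)=\hn(\bm\alpha_K(\omega))$ is a Borel measure of total mass $\hn(\sn)=n\omega_n$. It is unchanged when $K$ is dilated. Since $dJ_p(K,\cdot)=\rho_K^p\,dJ(K,\cdot)$, it follows that
\begin{equation}
\label{eq scaling}
J_p(cK,\cdot)=c^pJ_p(K,\cdot),\qquad c>0.
\end{equation}

Section \ref{sec problem} rewrites the even discrete problem as a system of equations on a simplex. Section \ref{sec solution} solves the system and ends with the proof of Theorem \ref{main theorem}. Section \ref{sec remarks}, which is not needed for that proof, recovers Mui's extension and discusses $p=-1$.

\section{A system of equations on the simplex}
\label{sec problem}

In this section and the next, $-1<p<0$ and
\begin{equation}
\label{eq mu}
\mu=\sum_{i=1}^N\mu_i(\delta_{u_i}+\delta_{-u_i}),
\end{equation}
where all $\mu_i>0$ and the unit vectors $\pm u_1,\dots,\pm u_N$ are distinct and span $\rn$. Let
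\[
\Delta=\{r\in[0,\infty)^N:r_1+\dots+r_N=1\}.
\]
For $r\in\Delta$, consider the possibly lower dimensional polytope $P_r=\conv\{\pm r_1u_1,\dots,\pm r_Nu_N\}$. Its support function is $h_{P_r}(v)=\max_j r_j|u_j\cdot v|$. Put
\[
V_i(r)=\{v\in\sn:r_iu_i\cdot v=h_{P_r}(v)\},\qquad a_i(r)=\hn(V_i(r)).
\]
Note that the $2N$ sets $\pm V_i(r)$ cover $\sn$. Finally, define
\[
f_i(r)=\begin{cases}
r_i^p\,a_i(r)/\mu_i,&\text{if }r_i>0,\\
0,&\text{if }r_i=0.
\end{cases}
\]

It suffices to make these $N$ numbers equal and positive.

\begin{lemma}
\label{lemma reduction}
If $r\in\Delta$ and $f_1(r)=\dots=f_N(r)=\lambda>0$, then $P_r\in\ke$ and $\mu=J_p(\lambda^{-1/p}P_r,\cdot)$.
\end{lemma}

\begin{proof}
All $r_i$ are positive and the $u_i$ span $\rn$, so $P_r\in\ke$. Each $V_i(r)$ is non-empty, so $r_iu_i$ is a boundary point of $P_r$. Thus $\rho_{P_r}(\pm u_i)=r_i$, and the radial Gauss images of $u_i$ and $-u_i$ are $V_i(r)$ and $-V_i(r)$. These images cover $\sn$, so the points $\pm u_i$ carry all the mass of $J(P_r,\cdot)$. Hence
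\[
J_p(P_r,\cdot)=\sum_{i=1}^Nr_i^p\,a_i(r)(\delta_{u_i}+\delta_{-u_i})=\lambda\mu,
\]
and \eqref{eq scaling} finishes the proof.
\end{proof}

\section{Solving the system}
\label{sec solution}

The next lemma is where the hypothesis $p>-1$ is used.

\begin{lemma}
\label{lemma continuity}
The functions $f_1,\dots,f_N$ are continuous on $\Delta$ and have no common zero.
\end{lemma}

\begin{proof}
Fix $r\in\Delta$. The non-zero points among the $\pm r_ju_j$ are distinct. So, for $v$ outside finitely many great subspheres, the largest of the $2N$ numbers $\pm r_ju_j\cdot v$ is positive and occurs only once. For such $v$, the same sign and index give the unique largest number at all $r'\in\Delta$ near $r$. Hence $\mathbf 1_{V_i(r')}\to\mathbf 1_{V_i(r)}$ almost everywhere as $r'\to r$. By dominated convergence, $a_i$ is continuous on $\Delta$, and so $f_i$ is continuous wherever $r_i>0$.

Next, for any $r\in\Delta$, choose $j$ with $r_j\geq1/N$. Every $v\in V_i(r)$ satisfies
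\[
\tfrac1N|u_j\cdot v|\leq h_{P_r}(v)=r_iu_i\cdot v\leq r_i.
\]
By \eqref{eq band}, with $C=2n\omega_{n-1}N$,
\begin{equation}
\label{eq key}
a_i(r)\leq Cr_i,\qquad\text{and so}\qquad 0\leq f_i(r)\leq Cr_i^{1+p}/\mu_i.
\end{equation}
Since $1+p>0$, the function $f_i$ is also continuous wherever $r_i=0$.

Lastly, the sets $\pm V_i(r)$ cover $\sn$, so $a_i(r)>0$ for some $i$. Then $r_i>0$ by \eqref{eq key}, and therefore $f_i(r)>0$.
\end{proof}

Recall Brouwer's theorem: every continuous map from $\Delta$ to itself has a fixed point.

\begin{lemma}
\label{lemma fixed point}
There is $r\in\Delta$ with $f_1(r)=\dots=f_N(r)>0$.
\end{lemma}

\begin{proof}
Put $g_i=\max_jf_j-f_i\geq0$ and $s=g_1+\dots+g_N$. By Lemma \ref{lemma continuity},
\[
T(r)=\frac{\big(r_1+g_1(r),\dots,r_N+g_N(r)\big)}{1+s(r)}
\]
is a continuous map from $\Delta$ to itself. At a fixed point $r$, we have $g_i(r)=s(r)r_i$ for all $i$. Choose $k$ with $f_k(r)=\max_jf_j(r)$, so that $g_k(r)=0$. By Lemma \ref{lemma continuity}, $f_k(r)>0$, which forces $r_k>0$. Hence $s(r)=0$, that is, every $f_i(r)$ equals $f_k(r)$.
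\end{proof}

We can now prove the main theorem.

\begin{restated}
Let $-1<p<0$, and let $\mu$ be a non-zero, even, discrete, finite Borel measure on $\sn$. Then $\mu=J_p(K,\cdot)$ for some origin-symmetric polytope $K\in\ke$ if and only if no great subsphere contains the support of $\mu$.
\end{restated}

\begin{proof}
If no great subsphere contains the support, then $\mu$ has the form \eqref{eq mu}, and Lemmas \ref{lemma fixed point} and \ref{lemma reduction} provide $K$. Conversely, let $K\in\ke$ be a polytope. The normal cone at a vertex has interior points, so $J_p(K,\cdot)$ has an atom in the direction of each vertex. These directions span $\rn$.
\end{proof}

\section{Two complements}
\label{sec remarks}

\subsection{General even measures}
Zhao \cite{Zhao} suggested reaching general even measures by approximation. The necessary bounds also follow from \eqref{eq band}.

\begin{theorem}[\cite{Mui}]
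Let $-1<p<0$, and let $\mu$ be an even finite Borel measure on $\sn$ that is not concentrated on a great subsphere. Then $\mu=J_p(K,\cdot)$ for some $K\in\ke$.
\end{theorem}

\begin{proof}
Take even discrete measures $\nu_k$ with total mass $|\mu|$ that converge weakly to $\mu$. The functions $w\mapsto\int|u\cdot w|\,d\nu_k(u)$ are equi-Lipschitz on $\sn$, so they converge uniformly. Their limit is positive and continuous. After discarding finitely many terms, they are all bounded below by some $\delta>0$. Theorem \ref{main theorem} then gives $K_k\in\ke$ with $J_p(K_k,\cdot)=\nu_k$.

Fix $k$, and write $\rho=\rho_{K_k}$ and $J=J(K_k,\cdot)$. Let $R=\max\rho=\rho(e)$ and $b=\min\rho=\min h_{K_k}=h_{K_k}(w)$, where $e,w\in\sn$. If $v$ is an outer unit normal at a boundary point of length at most $t$, then $R|e\cdot v|\leq h_{K_k}(v)\leq t$. Thus $J(\{\rho\leq t\})\leq2n\omega_{n-1}t/R$ by \eqref{eq band}. Since $|u\cdot w|\leq b/\rho(u)$, Fubini's theorem gives
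\[
\delta\leq b\int_{\sn}\rho^{p-1}\,dJ=b(1-p)\int_b^\infty t^{p-2}J(\{\rho\leq t\})\,dt\leq\frac{C'b^{1+p}}{R},
\]
where $C'=2n\omega_{n-1}(1-p)/|p|$. Moreover, $\int\rho^{-p}\,d\nu_k=n\omega_n$ shows that $b\leq\tau\leq R$, where $\tau=(n\omega_n/|\mu|)^{-1/p}$. Therefore
\[
\delta\tau\leq\delta R\leq C'b^{1+p}\leq C'\tau^{1+p}.
\]
This bounds $R$ from above and $b$ away from zero, independently of $k$.

By Blaschke's selection theorem, we may assume that $K_k\to K\in\ke$. For almost every $v\in\sn$, each of $K,K_1,K_2,\dots$ has exactly one boundary point with outer normal $v$; see \cite[Theorem 2.2.11]{Sch}. Call these points $x(v),x_1(v),x_2(v),\dots$. By uniqueness, $x_k(v)\to x(v)$. For continuous $\varphi:\sn\to\mathbb R$, dominated convergence now gives
\[
\int_{\sn}\varphi\,d\nu_k=\int_{\sn}\varphi\Big(\frac{x_k(v)}{|x_k(v)|}\Big)|x_k(v)|^p\,dv
\longrightarrow\int_{\sn}\varphi\Big(\frac{x(v)}{|x(v)|}\Big)|x(v)|^p\,dv=\int_{\sn}\varphi\,dJ_p(K,\cdot).
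\]
Hence $\mu=J_p(K,\cdot)$.
\end{proof}

\subsection{The endpoint $p=-1$}
The estimate \eqref{eq key} gives no decay of $f_i$ when $p=-1$, and Theorem \ref{main theorem} is false in that case. Take $n=N=2$ and $u_1\perp u_2$ in \eqref{eq mu}. An origin-symmetric polygon with $J_{-1}(K,\cdot)=\mu$ must be a rhombus $\conv\{\pm r_1u_1,\pm r_2u_2\}$. With $t=r_1/r_2$, its exterior angles are $2\arctan t$ and $2\arctan(1/t)$, so
\[
\frac{\mu_1}{\mu_2}=\frac{\arctan t}{t\arctan(1/t)}.
\]
The right side tends to $2/\pi$ as $t\to0$ and to $\pi/2$ as $t\to\infty$, and is therefore bounded. No such polygon exists when $\mu_1/\mu_2$ is large.

\end{document}
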